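\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nm}[2]{\lVert#1\rVert_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dcov}{dCov}
\DeclareMathOperator{\dcor}{dCor}
\DeclareMathOperator{\op}{op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}{Assumption}
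\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[Distance covariance for general distributions]{Kernel distance covariance in high dimensions for general distributions: power universality and nonlinear detection thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance correlation test is designed to detect arbitrary dependence between two random vectors $X$ and $Y$. In a model where all dependence is encoded in the cross-covariance, Han and Shen proved that its power in high dimensions is that of a unit normal shifted by $n\dcor^2(X,Y)/\sqrt2$, and they asked whether this formula is universal. We answer the question under a moment condition on the marginals and no condition on the joint law. The formula holds if and only if the squared double-centered distances of $X$ and $Y$ are asymptotically uncorrelated, or the shift diverges. This criterion can fail with Gaussian marginals. It is automatic under a Poincar\'e inequality, and hence for every log-concave distribution with arbitrary covariance, as soon as the sample size and the stable rank of one marginal covariance diverge. We also expand the distance correlation to every order in mixed cumulants, for arbitrary couplings of Poincar\'e marginals. Together these results give the exact power against nonlinear alternatives at every polynomial sample size. In dimensions $p\asymp q$ with $n=o(p^j)$ observations, the test sees only cumulants of order at most $2j$, and the exponent $j$ is sharp. A non-null central limit theorem is also proved.
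\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Suppose that we observe $n$ independent copies of $(X,Y)\in\R^{p+q}$. The distance covariance $\dcov^2(X,Y)$ of \cite{SRB07} vanishes exactly when $X$ and $Y$ are independent, and so does its kernel version, the Hilbert--Schmidt independence criterion \cite{GBSS05}. In high dimensions, the standard test \cite{SR13,GFLS21} rejects independence when $|T_n|>z_{\alpha/2}$, where
\begin{equation}\label{def:T}
T_n\equiv\frac{n\dcov_*^2(\mathbf X,\mathbf Y)}{\sqrt{2\dcov_*^2(\mathbf X)\dcov_*^2(\mathbf Y)}}
\end{equation}
and $\dcov_*^2$ is the unbiased estimator of \cite{SR14}.

The null distribution of $T_n$ is well understood \cite{ZZYS20,GFLS21}. The reason to use the test, however, is its sensitivity to nonlinear dependence, and here much less is known. Zhu, Zhang, Yao and Shao \cite{ZZYS20} showed that it only measures linear dependence when $p,q$ grow much faster than $n$. Gao, Fan, Lv and Shao \cite{GFLS21} proved consistency against certain uncorrelated alternatives when $p=q=o(\sqrt n)$, and left open the behavior across the other growth regimes. Sufficient conditions for detecting higher-order associations were given in \cite{ZZZ23}.

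An exact answer with no relation imposed between $n,p,q$ was found by Han and Shen \cite{HS21}. They proved that, as $n\wedge p\wedge q\to\infty$,
\begin{equation}\label{intro:power}
\Prob(|T_n|>z_{\alpha/2})=\Prob\big(|\cN(m_n,1)|>z_{\alpha/2}\big)+o(1),\qquad m_n\equiv\frac{n\dcor^2(X,Y)}{\sqrt2}.
\end{equation}
Their model is $(X,Y)=\Sigma^{1/2}\zeta$, where $\Sigma$ is well conditioned and $\zeta$ has i.i.d.\ symmetric entries satisfying a Poincar\'e inequality. In this model uncorrelated vectors are independent, so purely nonlinear alternatives do not occur. Han and Shen posed two problems \cite[Problems 5.1 and 5.2]{HS21}: to establish \eqref{intro:power} for general distributions, and to find the mean and variance of $\dcov_*^2$ for general distributions. These problems are the subject of the present paper.

\subsection{Power universality}
Let $\bar U,\bar V$ be the double-centered distances of $X$ and $Y$, scaled to have variance one, and put
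\begin{equation}\label{def:theta}
\theta\equiv\cov\big(\bar U(X,X')^2,\bar V(Y,Y')^2\big),\qquad
r\equiv\frac{\nm{\Sigma_X}{F}^2}{\nm{\Sigma_X}{\op}^2}\vee\frac{\nm{\Sigma_Y}{F}^2}{\nm{\Sigma_Y}{\op}^2}.
\end{equation}
Our first result, Theorem \ref{thm:criterion}, assumes only that quadratic forms in each marginal concentrate. If $n\wedge r\to\infty$ and $m_n$ is bounded, then
\[
\text{\eqref{intro:power} holds at every level $\alpha$}\quad\Longleftrightarrow\quad\theta\to0.
\]
If $m_n\to\infty$, both sides of \eqref{intro:power} tend to one. The condition $r\to\infty$ is necessary for a normal limit already under the null.

The criterion can fail even if $X$ and $Y$ are both standard Gaussian, so \eqref{intro:power} is false in complete generality. Our second result, Theorem \ref{thm:universal}, shows that the criterion is automatic once cubic polynomials of $(X,Y)$ have variances of Gaussian size. This is the case under a Poincar\'e inequality. By the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL26,BK26}, it follows that \emph{\eqref{intro:power} holds uniformly over all log-concave distributions as $n\wedge r\to\infty$}. No product structure, symmetry or conditioning of the covariance is needed, and one of the two vectors may have fixed dimension.

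\subsection{Mean expansion and nonlinear dependence}
To know what the test detects, one still has to compute $m_n$. Theorem \ref{thm:mean} gives, for each $k\ge2$, an explicit polynomial $R_k$ in the mixed cumulants of order at most $k$ that approximates $\dcor^2(X,Y)$. For well-conditioned marginals with $p\asymp q$ it reads
\begin{equation}\label{intro:mean}
\dcor(X,Y)=\big(1+o(1)\big)R_{2j}^{1/2}+O(p^{-j/2}),\qquad j=1,2,\dots
\end{equation}
This holds for every coupling of two Poincar\'e marginals. Combining \eqref{intro:power} and \eqref{intro:mean} gives the exact power whenever $n$ is polynomial in $p$. In particular, under a Poincar\'e inequality the test has trivial power against all uncorrelated alternatives if $n=o(p)$. Third and fourth cumulants enter at $n\asymp p$, and two more orders enter at each further power of $p$. The kernel has no effect on the power if $n=o(p)$, but it does at $n\asymp p$.

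The closest earlier result of this kind is due to Yan and Zhang \cite{YZ23}. They found a related hierarchy of moments for kernel \emph{two-sample} tests, for linear images of independent variables. Their method is a Taylor expansion of the kernel, whereas we expand the feature map.

\subsection{Non-null CLT}
Theorem \ref{thm:clt} gives the variance of $\dcov_*^2(\mathbf X,\mathbf Y)$ in the whole regime $n\wedge r\to\infty$. Under a Poincar\'e inequality it also gives a central limit theorem (CLT) that is uniform over alternatives of any strength, for $n$ up to $\exp(r^{1/50})$. General approximations of high-dimensional $U$-statistics by Gaussian quadratic forms are known \cite{HLDG23}. The work here is to determine the spectrum of the form when the dependence between $X$ and $Y$ is unspecified.

\subsection{Organization}
Sections \ref{sec:power} and \ref{sec:mean} state the results, and Section \ref{sec:open} lists their limitations. Section \ref{sec:map} outlines the proofs, which occupy Sections \ref{sec:prelim}--\ref{sec:proof_clt}. The appendix verifies the examples.

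\subsection{Notation}
We write $Z=(X,Y)$, and primes denote independent copies. The norms $|\cdot|$, $\nm{\cdot}{F}$, $\nm{\cdot}{\op}$ are the Euclidean (or Hilbert), Frobenius (or Hilbert--Schmidt) and operator norms, and $\nm{\cdot}{\ell}$ is the $L^\ell$ norm of a random variable. A kernel $b$ is identified with its integral operator on $L^2(Z)$, and $\nm{b}{\ell}\equiv\nm{b(Z,Z')}{\ell}$. Thus $\nm{b}{\op}\le\nm{b}{2}$. The double centering of $b$ is $b(z,z')-\E b(z,Z)-\E b(Z,z')+\E b(Z,Z')$. The standard normal distribution function is $\Phi$, its upper quantile is $z_\alpha$, and $d_{\rm Kol}$ is the Kolmogorov distance. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the parameter $M$ below and, where they appear, on $t_0$, $\alpha$ and the order of an expansion. In limit statements $M$ is fixed and everything else may vary with $n$.

\section{Power of kernel distance correlation tests}\label{sec:power}

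\subsection{Kernel distance covariance: a review}
Let $n\ge4$ and let $(X,Y)$ be centered. After restricting to subspaces, we may assume that $\Sigma_X$ and $\Sigma_Y$ are invertible. Define
\[
W_X\equiv\Sigma_X^{-1/2}X,\qquad \tau_X^2\equiv2\tr\Sigma_X,\qquad \delta_X\equiv\frac{\nm{\Sigma_X}{F}}{\tr\Sigma_X},\qquad r_X\equiv\frac{\nm{\Sigma_X}{F}^2}{\nm{\Sigma_X}{\op}^2},
\]
and likewise for $Y$. Put $W\equiv(W_X,W_Y)$ and $\delta\equiv\delta_X\vee\delta_Y$, and recall that $r=r_X\vee r_Y$. We always have $\delta_X\le r_X^{-1/2}\le1$ and $\cov W\preceq2I$. If $\Sigma_X$ has bounded condition number, then $r_X\asymp\delta_X^{-2}\asymp p$.

Distances between values of $X$ are measured by $F_X(|x-x'|^2/\tau_X^2)$, and similarly for $Y$. Fix $M>1$. The following assumption is in force throughout the paper.

\begin{assumption}[Kernels]\label{as:kernel}
We have $F_X(w)=\int_0^\infty(1-e^{-sw})\,\mu_X(ds)$ for a positive measure $\mu_X$ with $\int(s\wedge1)\,\mu_X(ds)\le M$ and $\mu_X([1/M,M])\ge1/M$. The same holds for $F_Y$.
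\end{assumption}

Up to a linear term, this integral form describes all continuous radial kernels that are of negative type in every dimension \cite{Sch38}. The choice $F(w)=\sqrt w$ gives the usual distance correlation, in which the scale $\tau_X$ cancels. Gaussian and Laplace kernels with deterministic bandwidths of order $\tau_X,\tau_Y$ are also covered.

Let $U$ be the double centering of $-F_X(|x-x'|^2/\tau_X^2)$, and define $V$ similarly. Both kernels are positive semidefinite. By definition, $\dcov^2(X,Y)=\E\,U(X,X')V(Y,Y')$ and $\dcov^2(X)=\nm{U}{2}^2$. Set
\[
\bar U\equiv U/\nm U2,\qquad\bar V\equiv V/\nm V2,\qquad h\equiv\bar U\bar V,\qquad R\equiv\dcor^2(X,Y)=\E h(Z,Z').
\]
With $U_{ij}=U(X_i,X_j)$ and $V_{ij}=V(Y_i,Y_j)$, the unbiased estimator can be written as
\begin{equation}\label{eq:ustat}
\dcov_*^2(\mathbf X,\mathbf Y)=\frac{(n-4)!}{n!}\sum_{i,j,k,l\text{ distinct}}U_{ij}\big(V_{ij}-2V_{ik}+V_{kl}\big).
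\end{equation}
The right side does not change if $U,V$ are replaced by the uncentered distances; see \cite[Proposition 2.1]{HS21}. We define $T_n$, $m_n$ and $\theta$ by \eqref{def:T}--\eqref{def:theta} for the chosen kernels, with $0/0=0$.

\subsection{Distributional assumptions}

\begin{assumption}[Marginals]\label{as:marg}
For $\xi\in\{W_X,W_Y\}$ and every symmetric matrix $B$, we have $\nm{\xi^\top B\xi-\tr B}{8}\le M\nm BF$.
\end{assumption}

\begin{assumption}[Joint law]\label{as:joint}
Every polynomial $f$ of degree at most three satisfies $\var f(W)\le M\sum_{k=1}^3\nm{\E\nabla^kf(W)}{F}^2$.
\end{assumption}

We call a random vector $\xi$ \emph{Poincar\'e} if $\var f(\xi)\le M\,\E|\nabla f(\xi)|^2$ for all locally Lipschitz $f$.

\begin{proposition}\label{prop:examples}
Assumptions \ref{as:marg} and \ref{as:joint} hold, with a constant depending only on $M$, in each of the following cases.
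\begin{enumerate}
\item $W$ is Poincar\'e.
\item $W=\Gamma\zeta$ with $\nm\Gamma{\op}\le M$, where $\zeta$ consists of independent centered blocks $\zeta_i$ of dimension at most $M$ with $\E|\zeta_i|^{16}\le M$.
\end{enumerate}
\end{proposition}

Case (1) includes all Lipschitz images of a Gaussian vector whose marginal covariances are bounded below. Case (2) allows discrete data. Since $\cov W\preceq 2I$, it includes every linear image of independent standardized variables with bounded sixteenth moments, and in particular the model of \cite{HS21}.

\subsection{A necessary and sufficient condition}
Fix $t_0>0$ and let
\[
\mathrm{err}_n\equiv\sup_{|t|\le t_0}\big|\Prob(T_n\le t)-\Phi(t-m_n)\big|.
\]
If $t_0>z_{\alpha/2}$, the error in \eqref{intro:power} is at most $2\,\mathrm{err}_n$.

\begin{theorem}\label{thm:criterion}
Suppose that Assumption \ref{as:marg} holds. Then, for every joint law,
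\begin{equation}\label{eq:criterion}
\mathrm{err}_n\lesssim\big(n^{-1}+r^{-1/2}+|\theta|\big)^{1/7}.
\end{equation}
Moreover, the following hold as $n\to\infty$.
\begin{enumerate}
\item If $r\to\infty$ and $m_n$ is bounded, these statements are equivalent: \textup{(a)} \eqref{intro:power} holds for every $\alpha\in(0,1)$; \textup{(b)} $T_n-m_n\Rightarrow\cN(0,1)$; \textup{(c)} $\theta\to0$.
\item If $m_n\to\infty$, then $T_n\to\infty$ in probability.
\item If $X$ and $Y$ are independent, then $T_n\Rightarrow\cN(0,1)$ if and only if $r\to\infty$.
\end{enumerate}
\end{theorem}

When $\delta\to0$, condition (c) involves only fourth moments and does not depend on the kernel. Indeed, Lemma \ref{lem:linear} below gives
\[
\theta=\frac{\cov\big((X^\top X')^2,(Y^\top Y')^2\big)}{\nm{\Sigma_X}{F}^2\nm{\Sigma_Y}{F}^2}+O(\delta).
\]

\subsection{Power universality}
Define the effective dimensions
\[
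\fd_1\equiv r\wedge\delta^{-2},\qquad\fd_2\equiv r_X\delta_Y^2\vee r_Y\delta_X^2,\qquad\fd\equiv\fd_1\vee\fd_2.
\]
If $r=r_X$, say, then $\fd_1=r\wedge\delta_Y^{-2}$ and $\fd_2\ge r\delta_Y^2$. Hence $\sqrt r\le\fd\le r$.

\begin{theorem}\label{thm:universal}
Suppose that Assumption \ref{as:marg} holds.
\begin{enumerate}
\item If Assumption \ref{as:joint} holds, then $\mathrm{err}_n\lesssim(n\wedge\fd)^{-1/7}\le n^{-1/7}+r^{-1/14}$.
\item For every joint law, $\mathrm{err}_n\lesssim(n\wedge\fd_2)^{-1/7}$.
\end{enumerate}
\end{theorem}

For well-conditioned marginals we have $\fd_1\asymp p\wedge q$, so part (1) retains the rate of \cite[Theorem 3.1]{HS21}.

The KLS theorem \cite[Theorem 1.1]{BKL26}, see also \cite{BK26}, states that every log-concave vector $\xi$ satisfies $\var f(\xi)\le C\nm{\cov\xi}{\op}\E|\nabla f(\xi)|^2$ with a universal $C$. Applying it to $W$ gives the next corollary. This is our only use of that theorem.

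\begin{corollary}\label{cor:logconcave}
There is a constant $C$, depending only on $\alpha$ and the constant in Assumption \ref{as:kernel}, such that for all $p,q$ and every log-concave $(X,Y)\in\R^{p+q}$,
\[
\Big|\Prob(|T_n|>z_{\alpha/2})-\Prob\big(|\cN(m_n,1)|>z_{\alpha/2}\big)\Big|\le C\big(n^{-1/7}+r^{-1/14}\big).
\]
\end{corollary}

For well-conditioned marginals we also have $\fd_2\asymp(p/q)\vee(q/p)$. So part (2) proves \eqref{intro:power} for \emph{every} joint law when the two dimensions have different orders. When they have the same order, some condition on the joint law is needed.

\begin{example}\label{ex:sign}
Let $X\sim\cN(0,I_p)$, and let $Y$ be the vector of its first $q$ coordinates multiplied by one independent random sign. Then $Y\sim\cN(0,I_q)$. Suppose that $q/p\to a>0$, $n\to\infty$ and $n=O(p)$. Since $\Sigma_{XY}=0$, Theorem \ref{thm:mean} below gives $R=O(1/p)$, so $m_n$ is bounded. The sign does not affect $(Y^\top Y')^2$, so $\E(X^\top X')^2(Y^\top Y')^2=pq+2q^2+6q$ and $\theta\to2a$. By Theorem \ref{thm:criterion}, formula \eqref{intro:power} fails for some $\alpha$.
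\end{example}

\section{Mean expansion and non-null central limit theorem}\label{sec:mean}

\subsection{Mean expansion}
Let $P_k(u,v)$ be the Taylor polynomial of degree $k$ at the origin of
\[
\frac{\varphi_{XY}(u,v)}{\varphi_X(u)\varphi_Y(v)}-1,
\]
where $\varphi$ denotes characteristic functions. Its coefficients are polynomials in the mixed cumulants of order at most $k$. Here a cumulant is \emph{mixed} if it involves coordinates of both $X$ and $Y$. For independent standard Gaussian vectors $G\in\R^p$ and $H\in\R^q$, put
\begin{equation}\label{def:uv}
u\equiv(s/\tr\Sigma_X)^{1/2}G,\qquad v\equiv(t/\tr\Sigma_Y)^{1/2}H,
\end{equation}
and define
\begin{equation}\label{def:Rk}
R_k\equiv\frac{1}{F_X'(1)F_Y'(1)\,\delta_X\delta_Y}\iint e^{-s-t}\,\E|P_k(u,v)|^2\,\mu_X(ds)\,\mu_Y(dt).
\end{equation}
The expectation is a polynomial in $(s,t)$, so the kernels enter only through finitely many derivatives at $1$. For instance, $P_2=-u^\top\Sigma_{XY}v$, and for every kernel
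\[
R_2=\frac{\nm{\Sigma_{XY}}{F}^2}{\nm{\Sigma_X}{F}\nm{\Sigma_Y}{F}}.
\]
We call the marginals \emph{balanced} if $p/q$ and the spectra of $\Sigma_X,\Sigma_Y$ lie in $[1/M,M]$.

\begin{theorem}\label{thm:mean}
Suppose that $W_X$ and $W_Y$ are each Poincar\'e. Then, for every joint law and every $k\ge2$,
\[
\big|R^{1/2}-R_k^{1/2}\big|\lesssim\delta^{3/4}R_k^{1/2}+\delta^{(k-1)/2}.
\]
If the marginals are balanced and $k=2j$, the last term can be replaced by $p^{-j/2}$.
\end{theorem}

By Lemma \ref{lem:linear}, $\E\dcov_*^2(\mathbf X,\mathbf Y)=(1+O(\delta))F_X'(1)F_Y'(1)\delta_X\delta_YR$. So the theorem is also an expansion of the mean.

\subsection{Detection thresholds for nonlinear dependence}

\begin{corollary}\label{cor:threshold}
Suppose that $W_X$ and $W_Y$ are Poincar\'e, that Assumption \ref{as:joint} holds, and that $n\wedge r\to\infty$. Fix $k\geq 2$. Assume either that $n\delta^{k-1}\to0$, or that the marginals are balanced, $k=2j$ and $n=o(p^j)$. Then
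\[
\Prob(|T_n|>z_{\alpha/2})=\Prob\big(|\cN(nR_k/\sqrt2,1)|>z_{\alpha/2}\big)+o(1).
\]
In particular, the power tends to $\alpha$ if all mixed cumulants of order at most $k$ vanish.
\end{corollary}

\begin{proof}
Theorem \ref{thm:mean} gives $(nR)^{1/2}=(1+o(1))(nR_k)^{1/2}+o(1)$. Now apply Theorem \ref{thm:universal}.
\end{proof}

The next result shows that the threshold $p^j$ is sharp, and evaluates the first nonlinear term in a standard example.

\begin{proposition}\label{prop:sharp}
Let $p=q\to\infty$.
\begin{enumerate}
\item For each $j\ge1$ there are log-concave Poincar\'e laws with standard Gaussian marginals such that all mixed cumulants of order at most $2j+1$ vanish and $R\asymp p^{-j}$. For these laws the test is consistent if and only if $n/p^j\to\infty$.
\item Let the coordinate pairs of $(X,Y)$ be i.i.d.\ copies of a fixed pair $(\xi,\zeta)$ of uncorrelated standardized variables, each of which is Poincar\'e. Put $\nu_X\equiv-F_X''(1)/F_X'(1)$, and define $\nu_Y$ similarly. Then \eqref{intro:power} holds, and
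\[
pR=\tfrac34\nu_X(\E\xi^2\zeta)^2+\tfrac34\nu_Y(\E\xi\zeta^2)^2+\tfrac1{16}\nu_X\nu_Y\cov(\xi^2,\zeta^2)^2+o(1).
\]
\end{enumerate}
\end{proposition}

For the Euclidean distance, $\nu_X=\nu_Y=1/2$. If $X\sim\cN(0,I_p)$ and $Y$ is its coordinatewise square, part (2) with $\zeta=(\xi^2-1)/\sqrt2$ gives $pR\to1$. The power is then $\Prob(|\cN(n/(\sqrt2p),1)|>z_{\alpha/2})+o(1)$, for any relative growth of $n$ and $p$. For the Gaussian kernel $\exp(-|x-x'|^2/2\gamma^2)$ we have $\nu_X=\tau_X^2/2\gamma^2$, so the bandwidth affects the power when $n\asymp p$.

\subsection{Variance expansion and non-null CLT}
Let $g(z)\equiv\E h(z,Z)-R$ and $\sigma_1^2\equiv\E g(Z)^2$.

\begin{theorem}\label{thm:clt}
\begin{enumerate}
\item Suppose that Assumptions \ref{as:marg} and \ref{as:joint} hold. Then $\sigma_1^2\lesssim R\,\fd^{-1/2}$, and
\[
\frac{\var\big(\dcov_*^2(\mathbf X,\mathbf Y)\big)}{\dcov^2(X)\dcov^2(Y)}=\Big[\frac{4\sigma_1^2}{n}+\frac{2(1+R^2)}{n^2}\Big]\Big[1+O\big((n\wedge\fd)^{-1/2}\big)\Big].
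\]
\item Suppose that $W$ is Poincar\'e and $n\wedge\sigma_1^{-2}\le\exp(r^{1/50})$. Then
\[
d_{\rm Kol}\bigg(\frac{\dcov_*^2(\mathbf X,\mathbf Y)-\dcov^2(X,Y)}{\var^{1/2}\big(\dcov_*^2(\mathbf X,\mathbf Y)\big)},\cN(0,1)\bigg)\lesssim n^{-1/5}+r^{-1/20}.
\]
\end{enumerate}
\end{theorem}

One consequence is a confidence interval for $\dcov^2(X,Y)$. Split the sample into a fixed number of equal parts, compute $\dcov_*^2$ on each part, and form Student's interval. By part (2), its coverage is asymptotically exact, uniformly from independence to strong dependence.

\section{Concluding remarks and open questions}\label{sec:open}

Within Assumptions \ref{as:kernel} and \ref{as:marg}, Theorems \ref{thm:criterion} and \ref{thm:universal} settle \cite[Problem 5.1]{HS21}. Theorems \ref{thm:mean} and \ref{thm:clt} answer \cite[Problem 5.2]{HS21} for Poincar\'e distributions, except that $\sigma_1^2$ is left as the variance of a projection. That term is negligible when $m_n=o(\sqrt\fd)$. In their model, Han and Shen give it in closed form, allow kernels that are not of negative type, and prove the non-null CLT with no upper limit on $n$. Our power formula has no such limit, but our non-null CLT does.

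\begin{problem}
Does Theorem \ref{thm:clt}(2) hold for all log-concave laws without the condition on $n\wedge\sigma_1^{-2}$?
\end{problem}

Assumption \ref{as:marg} excludes heavy tails and scale mixtures with a nondegenerate radius. We have not treated data-driven bandwidths, and the exponents in the error bounds are not optimized.

\section{Proof road-map}\label{sec:map}

Let $h_2$ be the double centering of $h$, and put $\lambda\equiv\nm{h_2}{\op}$. The martingale method for degenerate $U$-statistics \cite{Hal84}, used under the null in \cite{GFLS21}, reduces the power formula to bounds on $\lambda$ and $\theta$. Three observations make this work under dependence.

\begin{enumerate}
\item Since $h$ is positive semidefinite, $\sigma_1^2\le\lambda R$. So the linear part of the statistic is controlled by its mean, however large $n$ is. This replaces the residual estimates of \cite{HS21}, which had to vanish with $\Sigma_{XY}$.
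\item Up to a small error, $\theta$ is the squared Hilbert--Schmidt distance between the second-moment operator of the product features and its value under independence. Hence $\theta$ also controls $\lambda$.
\item Assumption \ref{as:joint} bounds every slice of the fourth cumulant tensor of $W$. This forces $\theta$ to be close to $2R^2$.
\end{enumerate}

For the mean, we write the kernel as a mixture of Gaussian kernels and expand its Fourier features in the Appell polynomials of each marginal. The low-order derivatives of the remainder have mean zero, so an iterated Poincar\'e inequality bounds its covariance operator. This bound concerns one marginal at a time, which is why the joint law is arbitrary.

Iterated Poincar\'e inequalities are a standard tool in higher-order concentration \cite{AW15}. Appell tensors and slices of cumulants are central to the proofs of the KLS conjecture \cite{BKL26,BK26}, which build on work of Song and Zhang. There they serve the converse and much harder purpose of proving a Poincar\'e inequality. The link between that inequality and the normality of $X^\top X'$ was studied in \cite{JLV19}.

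\section{Proof preliminaries}\label{sec:prelim}

\subsection{Standard facts}
The Poincar\'e property passes to marginals and to independent products \cite{BGL14}. It implies $\nm{f(\xi)-\E f(\xi)}{\ell}\lesssim\ell\,\nm{|\nabla f(\xi)|}{\ell}$ for $\ell\ge2$; see \cite{Mil09,AW15}. In particular, Lipschitz functions have exponential tails. Applying this inequality first to linear and then to quadratic functions, we get for a centered Poincar\'e vector $\xi$
\begin{equation}\label{eq:quad}
\nm{|B\xi|}{\ell}\lesssim\ell\nm BF,\qquad\nm{\xi^\top B\xi-\E\xi^\top B\xi}{\ell}\lesssim\ell^2\nm BF.
\end{equation}
Applying the Poincar\'e inequality successively to the partial derivatives of $f$ gives
\begin{equation}\label{eq:iterated}
\var f(\xi)\le\sum_{a=1}^{k-1}M^a\nm{\E\nabla^af(\xi)}{F}^2+M^k\,\E\nm{\nabla^kf(\xi)}{F}^2.
\end{equation}

For a Hilbert space valued function $a=a(Z)$, let $K_a\equiv\E\,aa^*$ be its second-moment operator. The kernel $\langle a(z),a(z')\rangle$ has $L^2$ norm $\nm{K_a}{F}$ and operator norm $\nm{K_a}{\op}$. For two such functions,
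\begin{equation}\label{eq:cross}
|\E\,a\otimes b|^2=\E\langle a,a'\rangle\langle b,b'\rangle\le\nm{K_a}{F}\nm{K_b}{F},\qquad
|\E\,a\otimes b|^2\le\nm{K_a}{\op}\,\E|b|^2.
\end{equation}
The second inequality follows by summing $|\E\,ab_j|^2\le\nm{K_a}{\op}\E|b_j|^2$ over the coordinates of $b$.

\subsection{Linearization of one kernel}
Let $\bar U_0(x,x')\equiv x^\top x'/\nm{\Sigma_X}{F}$, so that $\nm{\bar U_0}{2}=1$. Define $\bar V_0$ similarly.

\begin{lemma}\label{lem:linear}
Under Assumption \ref{as:marg}, the following statements and their analogues for $Y$ hold.
\begin{enumerate}
\item $\nm U2\asymp\delta_X$, and $\nm U2=F_X'(1)\delta_X(1+O(\delta_X))$.
\item $\nm{\bar U}{8}+\nm{\bar U_0}{8}\lesssim1$, $\ \nm{\bar U-\bar U_0}{4}\lesssim\delta_X$, and $\nm{\bar U(X,X)}{2}\lesssim\delta_X^{-1}$.
\item $\nm{\bar U}{\op}\asymp r_X^{-1/2}$.
\item If $W_X$ is Poincar\'e, the three bounds in \textup{(2)} hold in every $L^\ell$, $\ell\ge2$, with additional factors $\ell^2$, $\ell^4$ and $\ell^2$, respectively.
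\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $X$ from $\Sigma,\tau,F,\mu$. Assumption \ref{as:marg} gives $\nm{W_X^\top BW_X}{8}\lesssim\tr B$ for $B\succeq0$. We use this first conditionally on $X'$ and then for $X'$, and obtain $\nm{X^\top X'}{16}\lesssim\nm\Sigma F$. Hence $L\equiv|X-X'|^2/\tau^2-1$ satisfies $\nm L8\lesssim\delta_X$.

By Assumption \ref{as:kernel}, $0\le F(w)\lesssim1+w$, $F'(1)\asymp1$, and $F',F''$ are bounded on $[1/2,\infty)$. Therefore
\[
|F(1+L)-F(1)-F'(1)L|\lesssim|L|\wedge L^2.
\]
The double centering of $-L$ is $\delta_X\bar U_0$. Consequently
\begin{equation}\label{eq:U0}
\nm U8\lesssim\delta_X,\qquad\nm{U-F'(1)\delta_X\bar U_0}{4}\lesssim\delta_X^2.
\end{equation}

For the lower bounds, take $\Sigma=\operatorname{diag}(a_i)$ and let $\xi_i$ be the coordinates of $W_X$. With $\omega_s(x)\equiv e^{-s|x|^2/\tau^2}$ we have
\[
e^{-s|x-x'|^2/\tau^2}=\sum_{k\ge0}\omega_s(x)\omega_s(x')\frac{(2s\,x^\top x'/\tau^2)^k}{k!}.
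\]
Each term is a positive semidefinite kernel. Keeping only $k=1$ and using $\E\xi_i=0$, we get
\[
\langle\xi_i,U\xi_i\rangle\ge\frac{a_i}{\tr\Sigma}\int s\,\big(\E\xi_i^2\omega_s(X)\big)^2\mu(ds).
\]
Jensen's inequality for the probability measure $\xi_i^2\,d\Prob$ gives $\E\xi_i^2\omega_s(X)\ge\exp(-s\,\E\xi_i^2|X|^2/\tau^2)\ge e^{-Cs}$. Hence $\langle\xi_i,U\xi_i\rangle\gtrsim a_i/\tr\Sigma$. The $\xi_i$ are orthonormal, so $\nm U2\gtrsim\delta_X$ and $\nm U{\op}\gtrsim\delta_Xr_X^{-1/2}$.

Together with \eqref{eq:U0}, this proves (1), the first two bounds in (2), and the lower bound in (3). The last bound in (2) follows from $0\le U(x,x)\lesssim1+|x|^2/\tau^2$. The upper bound in (3) follows from $\nm{\bar U_0}{\op}=r_X^{-1/2}\ge\delta_X$. For (4), repeat the argument with \eqref{eq:quad}, which gives $\nm{\bar U_0}{\ell}\lesssim\ell^2$ and $\nm L\ell\lesssim\ell^2\delta_X$.
\end{proof}

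\section{Spectral estimates for the product kernel}\label{sec:spectral}

Choose real feature maps $\psi_X,\psi_Y$ with $\bar U(x,x')=\langle\psi_X(x),\psi_X(x')\rangle$ and $\bar V(y,y')=\langle\psi_Y(y),\psi_Y(y')\rangle$. Then $h$ has the feature map $\psi_X\otimes\psi_Y$. Lemma \ref{lem:linear} gives $\nm h4\lesssim1$, so $\lambda$ and $|\theta|$ are bounded. Note also that $\nm h2^2=1+\theta$.

\begin{proposition}\label{prop:spectral}
Suppose that Assumption \ref{as:marg} holds. Then:
\begin{enumerate}
\item $\sigma_1^2\le\lambda R$.
\item $\theta\ge-Cr^{-1/2}$ and $\lambda^2\lesssim|\theta|+r^{-1/2}$.
\item $\lambda+|\theta-2R^2|\lesssim\fd_2^{-1/2}$.
\item If Assumption \ref{as:joint} also holds, then $\lambda+|\theta-2R^2|\lesssim\fd_1^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Since $g$ is centered, $\langle g,hg\rangle=\langle g,h_2g\rangle\le\lambda\sigma_1^2$. The Cauchy--Schwarz inequality for the form $h$ gives
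\[
\sigma_1^4=\langle g,h1\rangle^2\le\langle g,hg\rangle\langle1,h1\rangle\le\lambda\sigma_1^2R.
\]

(2). Assume that $r=r_X$. Let $a(x)\equiv\E\bar U(x,X')^2$ and $b(y)\equiv\E\bar V(y,Y')^2$. Then $\E b(Y)=1$ and $\nm{b(Y)}{2}\lesssim1$. By Lemma \ref{lem:linear} and Assumption \ref{as:marg},
\[
\nm{a(X)-1}{2}\le\nm{\bar U^2-\bar U_0^2}{2}+\Big\lVert\frac{X^\top\Sigma_XX}{\nm{\Sigma_X}{F}^2}-1\Big\rVert_2\lesssim\delta_X+\frac{\nm{\Sigma_X^2}{F}}{\nm{\Sigma_X}{F}^2}\lesssim r^{-1/2}.
\]
Put $K\equiv K_{\psi_X\otimes\psi_Y}$ and $K^0\equiv K_{\psi_X}\otimes K_{\psi_Y}$. We have $\nm KF^2=1+\theta$ and $\nm{K^0}{F}=1$, while
\[
\tr(KK^0)=\E\,\langle\psi_X,K_{\psi_X}\psi_X\rangle\langle\psi_Y,K_{\psi_Y}\psi_Y\rangle=\E\,a(X)b(Y)=1+O(r^{-1/2}).
\]
Hence $\nm{K-K^0}{F}^2=\theta+O(r^{-1/2})$, which proves the first claim. The second follows from $\lambda\le\nm K{\op}\le\nm{K^0}{\op}+\nm{K-K^0}{F}$ and Lemma \ref{lem:linear}(3).

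(3). By symmetry and boundedness, it suffices to prove the bound $O(\epsilon)$ when $\epsilon\equiv r_X^{-1/2}\delta_Y^{-1}\le1$. Let $h_1\equiv\bar U_0\bar V$. Then $\nm{h-h_1}{2}\lesssim\delta_X\le\epsilon$. For a linear map $B$ from $\R^p$ to the feature space of $Y$ with $\nm BF=1$,
\[
\E\langle BX,\psi_Y(Y)\rangle^2\le\nm{|BX|^2}{2}\,\nm{\bar V(Y,Y)}{2}\lesssim\nm{\Sigma_X}{\op}\delta_Y^{-1}.
\]
Dividing by $\nm{\Sigma_X}{F}$ shows that $\nm{h_1}{\op}\lesssim\epsilon$. Therefore $\lambda\vee R\le\nm h{\op}\lesssim\epsilon$.

Next, $\nm{\Sigma_X}{F}\nm{h_1}{2}$ is the norm of the tensor
\[
\E\big[X^{\otimes2}\otimes\psi_Y^{\otimes2}\big]=\Sigma_X\otimes K_{\psi_Y}+\E\big[(X^{\otimes2}-\Sigma_X)\otimes\psi_Y^{\otimes2}\big].
\]
The first term has norm $\nm{\Sigma_X}{F}$. By Assumption \ref{as:marg}, the covariance operator of $X^{\otimes2}$ has norm $O(\nm{\Sigma_X}{\op}^2)$. So by \eqref{eq:cross} the second term has norm $O(\nm{\Sigma_X}{\op}\delta_Y^{-1})$. Thus $\nm h2=1+O(\epsilon)$, and $|\theta|\lesssim\epsilon$.

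(4). Let $h_0\equiv\bar U_0\bar V_0$ and $S\equiv\nm{\Sigma_X}{F}\nm{\Sigma_Y}{F}$. Then $\nm{h-h_0}{2}\lesssim\delta$ and $\E h_0=R_2\le1$, so $R=R_2+O(\delta)$. The double centering of $h_0$ has operator norm $\sup_{\nm BF=1}\var(X^\top BY)/S$. By Assumption \ref{as:joint}, this variance is $O(\nm{\Sigma_X}{\op}\nm{\Sigma_Y}{\op})$. Hence $\lambda\lesssim\delta+r^{-1/2}$.

Let $\kappa$ be the fourth cumulant tensor of $W$, in bases that diagonalize $\Sigma_X$ and $\Sigma_Y$. For a symmetric $3$-tensor $B$, set $f(w)\equiv\langle B,w^{\otimes3}-3w\otimes\cov W\rangle$. Then $\E\nabla f(W)=0$, $\E\nabla^2f(W)=0$ and $\nabla^3f=6B$. Moreover $\cov(W_i,f(W))=\sum_{j,k,l}B_{jkl}\kappa_{ijkl}$. Taking $B=\kappa_{i\cdots}$ in Assumption \ref{as:joint} gives
\begin{equation}\label{eq:slice}
\sum_{j,k,l}\kappa_{ijkl}^2\le36M\qquad\text{for every }i.
\end{equation}

Let $a_i$ and $b_k$ be the eigenvalues of $\Sigma_X$ and $\Sigma_Y$, and write $C=\Sigma_{XY}$. Below, $i,j$ index coordinates of $X$ and $k,l$ index coordinates of $Y$. The number $S\nm{h_0}{2}$ is the norm of the tensor $\E[X^{\otimes2}\otimes Y^{\otimes2}]$, whose entries are
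\[
\big[(\Sigma_X)_{ij}(\Sigma_Y)_{kl}+C_{ik}C_{jl}+C_{il}C_{jk}\big]+(a_ia_jb_kb_l)^{1/2}\kappa_{ijkl}.
\]
By \eqref{eq:slice} and $a_ia_j\le(a_i^2+a_j^2)/2$, the last term has squared norm $O(\nm{\Sigma_X}{F}^2\nm{\Sigma_Y}{\op}^2)=O(S^2/r_Y)$. By symmetry this is also $O(S^2/r_X)$, and hence $O(S^2/r)$. The bracket has squared norm
\[
S^2+2\nm CF^4+4\tr(\Sigma_XC\Sigma_YC^\top)+2\nm{CC^\top}{F}^2.
\]
Since $\nm C{\op}^2\le\nm{\Sigma_X}{\op}\nm{\Sigma_Y}{\op}$ and $\nm CF^2\le S$, the last two terms add up to at most $6S^2r^{-1/2}$. Hence $\nm{h_0}{2}^2=1+2R_2^2+O(r^{-1/2})$, and so $\theta=2R^2+O(\delta+r^{-1/2})$.
\end{proof}

\section{Hoeffding decomposition and normal approximation}\label{sec:hoeffding}

Let $T_n^\circ\equiv n\dcov_*^2(\mathbf X,\mathbf Y)/(\sqrt2\nm U2\nm V2)$, and define
\[
N_1\equiv\sqrt2\sum_{i}g(Z_i),\qquad N_2\equiv\frac{\sqrt2}{n-1}\sum_{i<j}h_2(Z_i,Z_j).
\]
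These variables are centered and uncorrelated, with
\begin{equation}\label{eq:var}
\var N_1=2n\sigma_1^2,\qquad\var N_2=\frac n{n-1}\big(1+\theta-R^2-2\sigma_1^2\big).
\end{equation}

\begin{lemma}\label{lem:hoeffding}
Under Assumption \ref{as:marg}, we have $T_n^\circ=m_n+N_1+N_2+\Delta$ with $\E\Delta=0$ and $\E\Delta^2\lesssim n^{-1}+r^{-1}$. If $X$ and $Y$ are independent, then $\E\Delta^2\lesssim n^{-1}$. Moreover, outside an event of probability $O(n^{-1/3})$, we have $T_n^\circ=\omega T_n$ with $|\omega-1|\le n^{-1/3}$.
\end{lemma}

\begin{proof}
The terms $U_{ij}V_{ij}$ in \eqref{eq:ustat} contribute $m_n+N_1+N_2$. The kernel $\bar U_{12}\bar V_{34}$ is completely degenerate, so its average has variance $O(n^{-4})$. The kernel $\bar U_{12}\bar V_{13}$ is centered in each of $Z_2$ and $Z_3$. It is therefore the sum of a completely degenerate kernel of order three and the degenerate kernel
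\[
e(z_2,z_3)\equiv\E\,\bar U(x_2,X)\bar V(Y,y_3).
\]
So its average has variance $O(n^{-3}+n^{-2}\nm e2^2)$. As an operator, $e$ is the composition of $\bar U$ and $\bar V$. Hence $\nm e2\le\nm{\bar U}{\op}\wedge\nm{\bar V}{\op}\lesssim r^{-1/2}$, and $e=0$ under independence. Multiplying the averages by $n$ gives the claims about $\Delta$.

Finally, $\dcov_*^2(\mathbf X)/\nm U2^2$ is a $U$-statistic with mean one whose kernel is bounded in $L^2$. Its variance is thus $O(1/n)$, and the same holds for $Y$. Since $\omega$ is the geometric mean of these two ratios, Chebyshev's inequality finishes the proof.
\end{proof}

The next lemma is a quantitative form of the argument of \cite{Hal84}.

\begin{lemma}\label{lem:martingale}
Let $a$ be a centered function and $b$ a symmetric double-centered kernel, with $\nm a2^2+\nm b2^2=1$. Then $S\equiv n^{-1/2}\sum_ia(Z_i)+\binom n2^{-1/2}\sum_{i<j}b(Z_i,Z_j)$ satisfies $\nm S4\lesssim\nm a4+\nm b4$ and
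\[
d_{\rm Kol}\big(S,\cN(0,1)\big)\lesssim\Big(\frac{\nm a4^4+\nm b4^4}{n}+\nm b{\op}^2\Big)^{1/5}.
\]
\end{lemma}

\begin{proof}
Let $c_n\equiv\binom n2^{-1/2}$. Then $S$ is the sum of the martingale differences
\[
D_j\equiv n^{-1/2}a(Z_j)+c_n\sum_{i<j}b(Z_i,Z_j).
\]
Given $Z_j$, the last sum has independent centered terms. So $\E D_j^4\lesssim n^{-2}(\nm a4^4+\nm b4^4)$, and Burkholder's inequality gives the moment bound.

Let $Q\equiv\sum_j\E[D_j^2\mid Z_1,\dots,Z_{j-1}]$ and $b^{(2)}(z,z')\equiv\E\,b(z,Z)b(z',Z)$. Then
\[
Q=\nm a2^2+\sum_i(n-i)\Big[2n^{-1/2}c_n(ba)(Z_i)+c_n^2b^{(2)}(Z_i,Z_i)+2c_n^2\sum_{k<i}b^{(2)}(Z_k,Z_i)\Big],
\]
where $ba$ is the operator $b$ applied to $a$. The three sums have variances $O(\nm{ba}{2}^2)$, $O(\nm b4^4/n)$ and $O(\nm{b^{(2)}}{2}^2)$. The first and third are $O(\nm b{\op}^2)$. The Heyde--Brown inequality \cite{HB70} states that a martingale with variance one satisfies
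\[
d_{\rm Kol}(S,\cN(0,1))\lesssim\Big(\sum_j\E D_j^4+\var Q\Big)^{1/5},
\]
which gives the claim.
\end{proof}

\section{Proofs of Theorems \ref{thm:criterion} and \ref{thm:universal}}

\noindent(\textbf{Step 1: error bounds}) Let $\eta\in(0,1]$ satisfy
\begin{equation}\label{eq:eta}
n^{-1}\vee r^{-1}\le\eta,\qquad\lambda\lesssim\eta^{1/2},\qquad|\theta|\lesssim\eta^{1/2}+R^2.
\end{equation}
We claim that $\mathrm{err}_n\lesssim\eta^{1/7}$. We may assume that $\eta$ is small. Proposition \ref{prop:spectral}(1) gives $\var N_1\lesssim m_n\lambda$. So, by Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Prob(T_n^\circ\le m_n/2)\lesssim(1+m_n\lambda)/m_n^2.
\end{equation}
If $m_n>\eta^{-1/14}$, then \eqref{eq:cheb} and Lemma \ref{lem:hoeffding} show that $\Prob(T_n\le t_0)\lesssim\eta^{1/7}$. The same bound holds for $\Phi(t_0-m_n)$, and the claim follows.

If $m_n\le\eta^{-1/14}$, then $R\lesssim\eta^{13/14}$, and \eqref{eq:var} gives $\var N_2=1+O(\eta^{1/2})$. Lemma \ref{lem:martingale} with $a=0$ yields $d_{\rm Kol}(N_2,\cN(0,1))\lesssim\eta^{1/5}$. Also $\E(N_1+\Delta)^2\lesssim\eta^{3/7}$, so $\Prob(|N_1+\Delta|>\eta^{1/7})\lesssim\eta^{1/7}$. Hence $d_{\rm Kol}(T_n^\circ,\cN(m_n,1))\lesssim\eta^{1/7}$. By Lemma \ref{lem:hoeffding}, passing to $T_n$ costs $O(n^{-1/3})$ on $[-t_0,t_0]$. This proves the claim.

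By Proposition \ref{prop:spectral}(2), condition \eqref{eq:eta} holds with $\eta=1\wedge(n^{-1}+r^{-1/2}+|\theta|)$. This proves \eqref{eq:criterion}. By parts (3) and (4), it holds with $\eta=1\wedge(n\wedge\fd_2)^{-1}$, and under Assumption \ref{as:joint} with $\eta=(n\wedge\fd)^{-1}$. This proves Theorem \ref{thm:universal}. Inequality \eqref{eq:cheb} does not use \eqref{eq:eta}, and $\lambda\lesssim1$, so Theorem \ref{thm:criterion}(2) follows as well.

\medskip
\noindent(\textbf{Step 2: necessity of $\theta\to0$}) In Theorem \ref{thm:criterion}(1), the implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are now clear. Assume (a). The variable $N_1$ is bounded in $L^2$, and $N_2$ is bounded in $L^4$ by Lemma \ref{lem:martingale}. From any subsequence we may therefore extract a further one along which
\[
m_n\to m,\qquad\theta\to\theta_0,\qquad(N_1,N_2)\Rightarrow(\xi_1,\xi_2).
\]
Since $R\to0$ and $\sigma_1\to0$, \eqref{eq:var} gives $\var N_2\to1+\theta_0$. The product $N_1N_2$ is bounded in $L^{4/3}$. By uniform integrability,
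\[
\E\xi_1=\E\xi_2=\E\xi_1\xi_2=0,\qquad\E\xi_2^2=1+\theta_0.
\]
Lemma \ref{lem:hoeffding} gives $T_n\Rightarrow m+\xi_1+\xi_2$, while (a) says that $|T_n|\Rightarrow|\cN(m,1)|$. Comparing the second moments of the limits, we get $\E\xi_1^2+\theta_0=0$. Since $\theta_0\ge0$ by Proposition \ref{prop:spectral}(2), we conclude that $\theta_0=0$.

\medskip
\noindent(\textbf{Step 3: necessity of $r\to\infty$}) Under independence we have $m_n=\theta=0$, so sufficiency follows from \eqref{eq:criterion}. Also $g=0$ and $h_2=h$, so $T_n-N_2\to0$ in probability. In the expansion of $\E N_2^3$, only triangles and triple edges contribute. Hence
\[
\E N_2^3=2\sqrt2\,\tr(h^3)+O(1/n),
\]
where $\tr(h^3)$ is the sum of the cubed eigenvalues of $h$. These eigenvalues are nonnegative, and the largest is $\nm{\bar U}{\op}\nm{\bar V}{\op}\gtrsim1/r$. If $T_n\Rightarrow\cN(0,1)$, then $\E N_2^3\to0$ by uniform integrability. This forces $r\to\infty$.\qed

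\section{Residual estimates and proof of Theorem \ref{thm:mean}}

\subsection{Residual estimates}
In this subsection only $X$ appears. Fix $s>0$, let $u$ be as in \eqref{def:uv}, and let $\mathcal H$ be the complex space $L^2(G)$. For an $\mathcal H$-valued function $a$ of $X$, put $[a]\equiv\nm{K_a}{F}^{1/2}$. This is the Schatten $4$-norm of the map $f\mapsto\E f(X)a(X)$, so it satisfies the triangle inequality. Define
\[
\Lambda_X(x)\equiv e^{\ii u^\top x}-\varphi_X(u)\in\mathcal H.
\]
Then $\langle\Lambda_X(x),\Lambda_X(x')\rangle$ is the double centering of $e^{-s|x-x'|^2/\tau_X^2}$, and its integral against $\mu_X$ is $U(x,x')$.

The Appell tensors of $W_X$ are the real symmetric tensors $A_a(w)$ defined by the formal expansion
\[
\frac{e^{\ii\xi^\top w}}{\E e^{\ii\xi^\top W_X}}=\sum_{a\ge0}A_a(w)\cdot(\ii\xi)^{\otimes a}.
\]
From now on take $\xi=\Sigma_X^{1/2}u$ and $w=\Sigma_X^{-1/2}x$. Let $J_a$ send an $a$-tensor $B$ to $B\cdot(\ii\xi)^{\otimes a}\in\mathcal H$, and put
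\[
\alpha_a(x)\equiv J_aA_a(w),\qquad\rho_N(x)\equiv e^{\ii u^\top x}-\varphi_X(u)\sum_{a=0}^N\alpha_a(x),\qquad\rho_{-1}(x)\equiv e^{\ii u^\top x}.
\]
The expansion shows that $\alpha_0=1$, and that for $a\ge1$ and $N\ge0$,
\begin{equation}\label{eq:appell}
\E_X\alpha_a(X)=\E_X\rho_N(X)=0,\qquad\nabla_w\alpha_a=\ii\xi\,\alpha_{a-1},\qquad\nabla_w\rho_N=\ii\xi\,\rho_{N-1}.
\end{equation}

\begin{lemma}\label{lem:appell}
If $W_X$ is Poincar\'e, then $K_{A_a}\preceq M^aI$, and
\[
[\alpha_a]^2\lesssim(s\delta_X)^a,\qquad[\rho_N]^2\lesssim(s\delta_X^{1/2})^{N+1}.
\]
\end{lemma}

\begin{proof}
Let $B$ be a symmetric $a$-tensor. By \eqref{eq:appell} and polarization, the derivatives of $B\cdot A_a(w)$ of orders $0,\dots,a-1$ have mean zero, and the derivative of order $a$ equals $B$. So \eqref{eq:iterated} gives $K_{A_a}\preceq M^aI$, and hence $K_{\alpha_a}\preceq M^aJ_aJ_a^*$. By Gaussian hypercontractivity,
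\begin{equation}\label{eq:J}
\nm{J_a}{\op}^2\le\nm{J_aJ_a^*}{F}=\big(\E(u^\top\Sigma_Xu')^{2a}\big)^{1/2}\lesssim(s\delta_X)^a.
\end{equation}
This proves the bound on $[\alpha_a]$.

For a unit vector $b\in\mathcal H$, let $f(w)\equiv\E_G[\rho_N(x)\bar b]$. By \eqref{eq:appell}, the derivatives of $f$ of orders $0,\dots,N$ have mean zero, and
\[
\nabla^{N+1}f(w)=\E_G\big[(\ii\xi)^{\otimes(N+1)}e^{\ii u^\top x}\,\bar b\big].
\]
Since $e^{\ii u^\top x}\bar b$ is a unit vector of $\mathcal H$, this tensor has norm at most $\nm{J_{N+1}}{\op}$ for every $w$. So \eqref{eq:iterated} and \eqref{eq:J} give $\nm{K_{\rho_N}}{\op}\lesssim(s\delta_X)^{N+1}$. Applying \eqref{eq:iterated} for each fixed $G$ instead, we get
\[
\tr K_{\rho_N}\le M^{N+1}\E|\xi|^{2(N+1)}\lesssim s^{N+1}.
\]
The claim follows from $[\rho_N]^4\le\nm{K_{\rho_N}}{\op}\tr K_{\rho_N}$.
\end{proof}

\begin{lemma}\label{lem:fourier}
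Suppose that $W_X$ is Poincar\'e and that $\delta_X$ is smaller than a constant depending on $M$. Let $S_X\equiv\delta_X^{-1/4}$. If $s\le S_X$, then
\[
[\Lambda_X]^2\lesssim se^{-s}\delta_X,\qquad\nm{e^s|\varphi_X(u)|^2-1}{2}\lesssim s\delta_X.
\]
If $s>S_X$, then $[\Lambda_X]^2\lesssim e^{-S_X}$.
\end{lemma}

\begin{proof}
Let $\zeta_1\equiv|X_1-X_2|/\tau_X$ and $\zeta_2\equiv|X_1-X_2+X_3-X_4|/\tau_X$, and put $L_j\equiv\zeta_j^2-j$. Then $\E L_j=0$, and $\nm{L_j}{4}\lesssim\delta_X$ by \eqref{eq:quad}. Each $\zeta_j$ is an $O(\delta_X^{1/2})$-Lipschitz function of a Poincar\'e vector, and $\E\zeta_j^2=j$. The negative part of $L_j$ satisfies $L_j^-\lesssim|\zeta_j-\sqrt j|$. Exponential concentration therefore gives $\E\exp(c\delta_X^{-1/2}L_j^-)\lesssim1$, and in particular $\E e^{4sL_j^-}\lesssim1$ for $s\le S_X$. We have
\[
|e^{-y}-1|\le|y|e^{y^-},\qquad|e^{-y}-1+y|\le y^2e^{y^-}.
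\]
So H\"older's inequality gives, for $s\le S_X$,
\[
\nm{e^{-sL_1}-1}{2}\lesssim s\delta_X,\qquad\E e^{-sL_j}=1+O(s^2\delta_X^2).
\]
Double centering is a contraction in $L^2$ that annihilates constants, so the first estimate gives $[\Lambda_X]^2\lesssim se^{-s}\delta_X$. Since $\E_G|\varphi_X(u)|^{2j}=e^{-js}\,\E e^{-sL_j}$, the second gives the bound on $\varphi_X$. For $s>S_X$ we have $[\Lambda_X]^2\le\nm{e^{-S_X\zeta_1^2}}{2}\lesssim e^{-S_X}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}
Define $\Lambda_Y,\beta_b,\tilde\rho_N,S_Y$ for $(Y,t,v)$ in the same way as $\Lambda_X,\alpha_a,\rho_N,S_X$ were defined for $(X,s,u)$. In this proof, $\nm\cdot2$ applied to a function of $(u,v)$ is the norm of $L^2(G,H)$. Put
\[
D(s,t)\equiv\nm{\E_Z\Lambda_X(X)\Lambda_Y(Y)}{2},\qquad D_k(s,t)\equiv e^{-(s+t)/2}\nm{P_k(u,v)}{2}.
\]
By \eqref{eq:cross} and Fubini's theorem, $\dcov^2(X,Y)=\iint D^2\,d\mu_Xd\mu_Y$. The polynomials $Q_{ab}\equiv\E_Z\,\alpha_a(X)\beta_b(Y)$ are the bihomogeneous terms in the Taylor series of $\varphi_{XY}/(\varphi_X\varphi_Y)$. So, by \eqref{eq:cross} and Lemma \ref{lem:appell},
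\begin{equation}\label{eq:Q}
P_k=\sum_{a,b\ge1,\ a+b\le k}Q_{ab},\qquad\nm{Q_{ab}}{2}^2\lesssim(s\delta_X)^a(t\delta_Y)^b.
\end{equation}
In particular $R_k\lesssim1$. Since also $R\le1$, we may assume that $\delta$ is small.

\medskip
\noindent(\textbf{Step 1}) We claim that for all $s,t>0$,
\begin{equation}\label{eq:pointwise}
|D-D_k|\lesssim\delta^{3/4}D_k+\mathcal E,\qquad\mathcal E^2\equiv(s\wedge1)(t\wedge1)\,\delta_X\delta_Y\delta^{k-1}.
\end{equation}
By Lemma \ref{lem:fourier}, $[\Lambda_X]^2\lesssim(s\wedge1)\delta_X$ for all $s$, and $[\Lambda_X]^2\lesssim\delta_X^k$ for $s>S_X$. So if $s>S_X$, then $D\le[\Lambda_X][\Lambda_Y]\lesssim\mathcal E$. In that range $D_k\lesssim\mathcal E$ as well, by \eqref{eq:Q} and the factor $e^{-s/2}$. The case $t>S_Y$ is symmetric.

Now let $s\le S_X$ and $t\le S_Y$, and take $N=4k$. Lemma \ref{lem:appell} gives
\[
[\rho_N]^2\lesssim(s\wedge1)\delta_X^{(N+1)/4}\le(s\wedge1)\delta_X^k,
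\]
and similarly for $\tilde\rho_N$. With $\tilde P\equiv\sum_{a,b=1}^NQ_{ab}$, we have the identity
\[
\E_Z\Lambda_X\Lambda_Y-\varphi_X\varphi_Y\tilde P=\E_Z\,\rho_N\Lambda_Y+\E_Z(\Lambda_X-\rho_N)\tilde\rho_N.
\]
By \eqref{eq:cross}, the right side has norm $O(\mathcal E)$. By Lemma \ref{lem:fourier} and the independence of $G$ and $H$, we have $\nm{e^{s+t}|\varphi_X\varphi_Y|^2-1}{2}\lesssim\delta^{3/4}$. Hypercontractivity gives $\nm{\tilde P}{4}\lesssim\nm{\tilde P}{2}$. So the Cauchy--Schwarz inequality yields
\[
\nm{\varphi_X\varphi_Y\tilde P}{2}^2=e^{-s-t}\nm{\tilde P}{2}^2\big(1+O(\delta^{3/4})\big).
\]
Finally, all terms of $\tilde P-P_k$ have $a+b\ge k+1$, so $e^{-(s+t)/2}\nm{\tilde P-P_k}{2}\lesssim\mathcal E$ by \eqref{eq:Q}. This proves \eqref{eq:pointwise}.

\medskip
\noindent(\textbf{Step 2}) Take norms in $L^2(\mu_X\otimes\mu_Y)$ in \eqref{eq:pointwise}, and note that $\iint\mathcal E^2\,d\mu_Xd\mu_Y\lesssim\delta_X\delta_Y\delta^{k-1}$. Then divide by the square root of
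\[
\nm U2\nm V2=F_X'(1)F_Y'(1)\delta_X\delta_Y(1+O(\delta)).
\]
This gives the first assertion of the theorem.

\medskip
\noindent(\textbf{Step 3}) Suppose that the marginals are balanced, so that $\delta_X\asymp\delta_Y\asymp p^{-1/2}$. The first assertion with $k=2j+1$ has additive error $p^{-j/2}$. It remains to show that $|R_{2j+1}^{1/2}-R_{2j}^{1/2}|\lesssim p^{-j/2}$. For this it suffices to prove
\begin{equation}\label{eq:odd}
\nm{Q_{ab}}{2}^2\lesssim s^at^bp^{-j-1}\qquad\text{when }a+b=2j+1.
\end{equation}
Write $Q_{ab}=\ii^{a+b}(s/p)^{a/2}(t/p)^{b/2}\,B\cdot(G^{\otimes a}\otimes H^{\otimes b})$, where $B$ is symmetric within each of its two groups of indices. Viewed as a $p^a\times q^b$ matrix, $B$ is the cross-covariance of two Appell tensors, composed with maps of bounded norm. So $\nm B{\op}\lesssim1$ by Lemma \ref{lem:appell}.

Let $B^{(c,d)}$ be obtained from $B$ by taking $c$ traces in the first group of indices and $d$ in the second. The Hermite expansion gives
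\[
\E\big(B\cdot(G^{\otimes a}\otimes H^{\otimes b})\big)^2\lesssim\sum_{c,d}\nm{B^{(c,d)}}{F}^2.
\]
Each trace multiplies the operator norm by $O(\sqrt p)$, and $B^{(c,d)}$ has rank $O(p^{(a-2c)\wedge(b-2d)})$. Since $a+b$ is odd, $a-2c\ne b-2d$. Hence
\[
\nm{B^{(c,d)}}{F}^2\lesssim p^{c+d+(a-2c)\wedge(b-2d)}\le p^{(a+b-1)/2}=p^j,
\]
which proves \eqref{eq:odd}.\qed

\section{Proof of Theorem \ref{thm:clt}}\label{sec:proof_clt}

\noindent(\textbf{Step 1}) Proposition \ref{prop:spectral} gives $\sigma_1^2\lesssim R\,\fd^{-1/2}$ and $\theta=2R^2+O(\fd^{-1/2})$. By \eqref{eq:var},
\[
\varsigma^2\equiv\var(N_1+N_2)=2n\sigma_1^2+1+R^2+O(n^{-1}+\fd^{-1/2}).
\]
Since $\nm\Delta2\lesssim(n\wedge r)^{-1/2}$, part (1) follows.

\medskip
\noindent(\textbf{Step 2}) Let $W$ be Poincar\'e. We claim that
\begin{equation}\label{eq:gmom}
\nm{g(Z)}{\ell}\le C_0\,\ell^6r^{-1/4},\qquad\ell\ge2.
\end{equation}
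Assume that $r=r_X$, and recall the kernels $h_0,h_1$ and the number $S$ from Section \ref{sec:spectral}.

If $\delta_Y\le r^{-1/4}$, then $\nm{h-h_0}{\ell}\lesssim\ell^6r^{-1/4}$ by Lemma \ref{lem:linear}(4). Moreover $\E h_0(z,Z')=x^\top\Sigma_{XY}y/S$. By \eqref{eq:quad}, this function has centered $L^\ell$ norm at most a constant times
\[
\ell^2\nm{\Sigma_X^{1/2}\Sigma_{XY}\Sigma_Y^{1/2}}{F}/S\le\ell^2r^{-1/4}.
\]

If $\delta_Y>r^{-1/4}$, we use $\nm{h-h_1}{\ell}\lesssim\ell^6r^{-1/2}$. Here $\E h_1(z,Z')=\langle Bx,\psi_Y(y)\rangle/\nm{\Sigma_X}{F}$ with $B\equiv\E\,\psi_Y(Y)X^\top$. By \eqref{eq:cross}, $\nm BF^2\lesssim\nm{\Sigma_X}{\op}/\delta_Y$. So by \eqref{eq:quad} and Lemma \ref{lem:linear}(4), this function has $L^\ell$ norm at most
\[
\frac{\nm{|BX|}{2\ell}\,\nm{\bar V(Y,Y)}{\ell}^{1/2}}{\nm{\Sigma_X}{F}}\lesssim\frac{\ell^2r^{-1/2}}{\delta_Y}\le\ell^2r^{-1/4}.
\]
This proves \eqref{eq:gmom} in both cases.

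\medskip
\noindent(\textbf{Step 3}) We may assume that $n$ and $r$ are large. Choose $\ell\ge4$ such that $C_0\ell^6r^{-1/8}=1/e$. Splitting according to whether $|g|\le r^{-1/8}$, we obtain
\[
\E g^4\le r^{-1/4}\sigma_1^2+\big(r^{1/8}\nm g\ell\big)^\ell\le r^{-1/4}\sigma_1^2+\exp(-cr^{1/48}).
\]
Apply Lemma \ref{lem:martingale} to $(N_1+N_2)/\varsigma$, that is, with $a=\sqrt{2n}\,g/\varsigma$ and $b=\sqrt{n/(n-1)}\,h_2/\varsigma$. We have $\nm b4\lesssim1$ and $\nm b{\op}^2\lesssim r^{-1/2}$. Also
\[
\frac{\nm a4^4}{n}\lesssim\frac{n\,\E g^4}{(1+n\sigma_1^2)^2}\le r^{-1/4}+(n\wedge\sigma_1^{-2})\exp(-cr^{1/48})\lesssim r^{-1/4}.
\]
So the Kolmogorov error for $(N_1+N_2)/\varsigma$ is $O(n^{-1/5}+r^{-1/20})$. Adding $\Delta/\varsigma$ costs $O((n\wedge r)^{-1/3})$ by Chebyshev's inequality. Replacing $\varsigma$ by the standard deviation of $T_n^\circ$ costs $O((n\wedge r)^{-1/2})$.\qed

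\appendix

\section{Proof of Proposition \ref{prop:examples}}

Case (1) follows from \eqref{eq:quad} with $\ell=8$ and \eqref{eq:iterated} with $k=3$.

In case (2), since $\nm\Gamma{\op}\le M$, it suffices to prove the corresponding inequalities for $\zeta$. For a symmetric matrix $B$ with blocks $B_{ij}$, the centered form $\zeta^\top B\zeta-\E\zeta^\top B\zeta$ is the sum of the martingale differences
\[
D_i\equiv\zeta_i^\top B_{ii}\zeta_i-\E\zeta_i^\top B_{ii}\zeta_i+2\zeta_i^\top\sum_{j<i}B_{ij}\zeta_j.
\]
Burkholder's inequality gives first $\nm{D_i}{8}^2\lesssim\sum_{j\le i}\nm{B_{ij}}{F}^2$, and then $\nm{\sum_iD_i}{8}^2\lesssim\nm BF^2$. This is Assumption \ref{as:marg}.

For a cubic polynomial $f$ of a single block, downward induction on the degree bounds its nonconstant coefficients by $C\sum_{k=1}^3\nm{\E\nabla^kf}{F}$. Hence
\[
\var f\lesssim\sum_{k=1}^3\E\nm{\nabla^kf}{F}^2.
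\]
The Efron--Stein inequality extends this bound to cubic polynomials of $\zeta$. Applying it again to the entries of $\nabla^2f$ and of $\nabla f$ bounds the right side by $C\sum_{k=1}^3\nm{\E\nabla^kf}{F}^2$. This is Assumption \ref{as:joint}.\qed

\section{Proof of Proposition \ref{prop:sharp}}

\noindent(1). Let $w(x)\equiv(|x|^2-p)/\sqrt{2p}$, and let $\gamma_p$ be the standard Gaussian measure. Fix a nonzero smooth function $\chi\ge0$ supported in $[-1,1]$. Let $\pi_j$ be the monic orthogonal polynomial of degree $j$ for the law of $w$ under $\gamma_p$, weighted by $\chi$. Put $f_j\equiv(\chi\pi_j)\circ w$.

The zeros of $\pi_j$ lie in $[-1,1]$, and $|\nabla w|+\nm{\nabla^2w}{\op}\lesssim1$ on $\{|w|\le1\}$. So $f_j$ and its first two derivatives are bounded uniformly in $p$. For a small constant $c=c(j)>0$, let $(X,Y)$ have density $1+cf_j(x)f_1(y)$ with respect to $\gamma_{2p}$. The Hessian of the negative logarithm of its Lebesgue density is at least $I/2$. The law is therefore log-concave and has Poincar\'e constant at most $2$ \cite{BGL14}. Its marginals are standard Gaussian, and
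\[
\varphi_{XY}-\varphi_X\varphi_Y=c\,\hat f_j(u)\hat f_1(v),\qquad\hat f_j(u)\equiv\int f_j(x)e^{\ii u^\top x}\,\gamma_p(dx).
\]

The function $f_j$ is radial and orthogonal to $1,|x|^2,\dots,|x|^{2j-2}$. Hence the Taylor series of $\hat f_j$ starts in degree $2j$. With $\Theta$ uniform on the unit sphere,
\[
\int f_j(x)(u^\top x)^{2j}\,\gamma_p(dx)=|u|^{2j}\,\E\Theta_1^{2j}\,(2p)^{j/2}\int(\chi\pi_j^2)\circ w\,d\gamma_p\asymp|u|^{2j}p^{-j/2}.
\]
The last integral is of order one because $w$ converges in law to $\cN(0,1)$ and $\pi_j$ is monic with bounded coefficients. It follows that $P_{2j+1}=0$, so the mixed cumulants vanish as claimed. Also $|P_{2j+2}|\asymp p^{-(j+1)/2}|u|^{2j}|v|^2$, so $R_{2j+2}\asymp p^{-j}$. Theorem \ref{thm:mean} gives $R\asymp p^{-j}$, and Theorem \ref{thm:universal} gives the statement on consistency.

\medskip
\noindent(2). The marginals are Poincar\'e by tensorization, and Proposition \ref{prop:examples}(2) applies with blocks of size two. So \eqref{intro:power} holds by Theorem \ref{thm:universal}. Let $\kappa_{ab}$ be the joint cumulants of $(\xi,\zeta)$. Since $\kappa_{11}=0$, we have $\kappa_{21}=\E\xi^2\zeta$, $\kappa_{12}=\E\xi\zeta^2$, $\kappa_{22}=\cov(\xi^2,\zeta^2)$, and
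\[
P_4=-\frac\ii2\sum_{l=1}^p\big(\kappa_{21}u_l^2v_l+\kappa_{12}u_lv_l^2\big)+\sum_{l=1}^p\Big(\frac{\kappa_{22}}4u_l^2v_l^2+\frac{\kappa_{31}}6u_l^3v_l+\frac{\kappa_{13}}6u_lv_l^3\Big).
\]
The variables $u_l\sim\cN(0,s/p)$ and $v_l\sim\cN(0,t/p)$ are independent. Therefore
\[
\E|P_4|^2=\frac{st}{p^2}\Big[\frac34\big(\kappa_{21}^2s+\kappa_{12}^2t\big)+\frac{\kappa_{22}^2}{16}st+O\Big(\frac{s^2+t^2}{p}\Big)\Big].
\]
Insert this in \eqref{def:Rk}, using $\delta_X\delta_Y=1/p$, $\int se^{-s}d\mu_X=F_X'(1)$ and $\int s^2e^{-s}d\mu_X=-F_X''(1)$. Theorem \ref{thm:mean} with $k=4$ completes the proof.\qed

\end{document}
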